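\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Fictitious Play for Mean Field Games with Optimal Stopping:\\ A Nearly Optimal Rate in the Mixed Region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fictitious play computes mixed equilibria of mean field games with optimal stopping by averaging pure strategies. For increasing local couplings, convex optimization bounds the error in the density after $N$ iterations by $O(N^{-1/2})$, the accuracy of independent sampling. We show that the algorithm is almost quadratically faster in the region where agents randomize.

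On compact subsets of that region, the $L^1$ error is of the order of the learning rate, up to one logarithm and on average over the iterations. For classical fictitious play, a weighted mean of the iterates has error $O(N^{-1}\log N)$, and every single iterate has error $O(N^{-2/3}(\log N)^{1/3})$. This holds in every dimension, for every smooth strongly increasing local coupling and every choice of best responses, with no assumption on the free boundary. An example shows that the bound on the mean error is optimal up to a factor $\sqrt{\log N}$.
\end{abstract}

{\small\textbf{Mathematics Subject Classification 2020:} 91A16, 91A26, 60G40, 35R35.

\textbf{Keywords:} mean field games, optimal stopping, mixed strategy, fictitious play, convergence rate.}

\section{Introduction}

Mean field games \cite{LL} describe equilibria among a continuum of small agents. In a mean field game with optimal stopping (OSMFG), each agent follows a diffusion and decides only when to leave. If agents dislike crowds, there may be no equilibrium in which all agents in the same state take the same decision. Bertucci \cite{Ber} therefore introduced mixed equilibria. With running cost $f(m)$ and no exit cost, the value function $u$ and the density $m$ of the remaining agents solve
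\begin{equation}\label{mixed}
\begin{cases}
\max(-\partial_tu-\Delta u-f(m),\,u)=0,&\text{in }\Omega\times(0,T);\\
\partial_tm-\Delta m\le0,\quad m\ge0,&\text{in }\Omega\times(0,T);\\
\partial_tm-\Delta m=0,&\text{in }\{u<0\};\\
\int_{\{u=0\}}f(m)m\,dxdt=0,
\end{cases}
\end{equation}
with initial, terminal and Dirichlet conditions. A formulation by occupation measures was given in \cite{BDT}.

Luo, Shen, Tong and Zhou \cite{LSTZ} compute such equilibria by fictitious play, a learning rule brought to mean field games in \cite{CH}. Given a belief $\bar m_n$, they solve the obstacle problem with cost $f(\bar m_n)$. They then compute the density $m_{n+1}$ of a population that leaves on reaching the contact set, and put
\[
\bar m_{n+1}=(1-\delta_{n+1})\bar m_n+\delta_{n+1}m_{n+1}.
\]
They prove that, for potential games, all cluster points solve \eqref{mixed}, and they name the convergence rate as a problem for future work. The convergence theorem of \cite{DLT} is also qualitative, and it assumes that best responses are unique.

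In a potential game, fictitious play is a Frank--Wolfe method \cite{LP}. For a strongly convex potential, the analysis of that method \cite{Jag} gives an error of order $\delta_n^{1/2}$ in the density, hence at best $n^{-1/2}$. Convexity alone gives no more, as one sees by averaging $n$ orthonormal vectors. Faster rates are known under geometric hypotheses. The rate $1/n$ holds for herding in finite dimensions \cite{CWS}, and Harks \cite{Har} recently proved it for strongly monotone $C^1$ problems on polytopes, with a constant depending on the polytope. In infinite dimensions the interior point hypothesis of \cite{CWS} fails \cite{BLO}, and so can the rate $1/n$ \cite{Gru}.

The closest results that we know concern iterations that add one point at a time to an interval or a circle. Wirth, Kerdreux and Pokutta \cite{WKP} treat herding with the Bernoulli kernel. Steinerberger \cite{Ste} passed below the square root barrier for Kritzinger's greedy sequence \cite{Kri}, and Denkta\c{s} \cite{Den1,Den2} has obtained logarithmic bounds for such sequences. These problems resemble a stopping game with no state variable, in which a pure strategy is a single exit time. In \eqref{mixed}, a pure strategy is an arbitrary exit region in space-time. To our knowledge, no rate better than $n^{-1/2}$ was known for this system.

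\paragraph{Contributions.}
We consider smooth local couplings $f(x,t,m(x,t))$ with $\partial_mf>0$. Let $m^*$ be the equilibrium and let $U$ be the open set in which agents leave at a positive finite rate. This is where a mixed strategy has to be built from pure ones.

\emph{Upper bound.} For a class of learning rates containing $n^{-a}$, $1/2<a\le1$, Theorem~\ref{main} gives
\begin{equation}\label{intro}
\frac1N\sum_{n=1}^N\frac{\|\bar m_n-m^*\|_{L^1(K)}}{\delta_n}\le C_K\log N\qquad\text{for every compact }K\subset U.
\end{equation}
The error is thus governed by $\delta_n$ rather than $\delta_n^{1/2}$. With $\delta_n=1/n$, accuracy $\epsilon$ on $K$ takes $O(\epsilon^{-1}\log\epsilon^{-1})$ pure strategy solves, against $O(\epsilon^{-2})$ from the general theory. The exponent does not depend on the dimension.

\emph{Lower bound.} Theorem~\ref{lower} gives, in every domain, a game for which the left side of \eqref{intro} is at least $c\sqrt{\log N}$.

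The estimate \eqref{intro} is an interior one. We do not improve the general rate near the free boundary or in the continuation region.

The idea of the proof is to compare a best response with a local average of its own translates. This comparison makes a weighted Dirichlet energy of the error dissipate, separately at each scale. The dissipation bounds the error near the points where agents leave. A summation by parts in $n$ then transfers the bound to all of $K$, and the logarithm counts the scales. Averages of translates are classical competitors in the regularity theory of variational inequalities \cite{Fre}, and the dissipation of a single energy underlies \cite{Ste}. The main new step is a localized average that preserves the constraint $\partial_tm-\Delta m\le0$.

Section 2 describes the model and constructs this average. Section 3 proves the upper bounds, Section 4 gives the example, and Section 5 lists the remaining questions.

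\section{Model}

This section fixes the setting and proves the facts about a single best response that the convergence proof needs.

\subsection{Mixed Strategy Equilibrium}

Write $Q=\Omega\times(0,T)$, $X=(x,t)$ and $H=\partial_t-\Delta$. The symbol $\nabla$ refers to $x$ only, and $\ip\cdot\cdot$ is the inner product of $L^2(Q)$.

\begin{assumption}\label{data}
The set $\Omega\subset\mathbb R^d$ is a bounded smooth domain and $0\le m^0\in L^\infty(\Omega)$. The running cost is $f(m)(X)=f(X,m(X))$, where $f\in C^\infty(\overline Q\times\mathbb R)$ and $0<\lambda\le\partial_mf\le\Lambda$.
\end{assumption}

As in \cite{LSTZ}, the admissible densities form the set
\[
\T=\{m\in L^2(0,T;H^1_0(\Omega)):\ m\ge0,\ Hm\le0,\ m|_{t=0}\le m^0\},
\]
with the inequalities understood weakly. We use two properties of this set.
\begin{enumerate}
\item[(T1)] $\T$ is convex and bounded in $L^\infty$. For $m\in\T$, the \emph{exit measure} $\mu=-Hm$ is a nonnegative Radon measure on $Q$.
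\item[(T2)] If $\tilde m\ge0$ is bounded, $H\tilde m\le0$, and $\tilde m$ agrees with an element of $\T$ outside a compact subset of $Q$, then $\tilde m\in\T$.
\end{enumerate}
The bound in (T1) is the comparison $m\le e^{t\Delta}m^0$. For (T2), Caccioppoli's inequality bounds $\nabla\tilde m$ in $L^2_{\rm loc}$ in terms of $\|\tilde m\|_\infty$, and the initial and boundary conditions are unchanged.

By \cite[Theorem 3.2, its proof and the remark following it]{LSTZ}, system \eqref{mixed} has a solution $(u^*,m^*)$ with $m^*\in\T$ and
\begin{equation}\label{VI}
\ip{f(m^*)}{m-m^*}\ge0\qquad\text{for all }m\in\T.
\end{equation}
Since $f$ is strictly increasing, \eqref{VI} determines $m^*$. Let $\mu^*$ be its exit measure.

\begin{definition}[mixed region]
The mixed region $U$ is the largest open subset of $Q$ on which $m^*$ is smooth and
\[
f(m^*)=0,\qquad m^*>0,\qquad \mu^*>0.
\]
On $U$ we put $q=\partial_mf(\cdot,m^*)$.
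\end{definition}

Smoothness is automatic on an open set where $f(m^*)=0$, by the implicit function theorem. In $U$, agents are indifferent and leave at the rate $\mu^*/m^*$. Suppose, for instance, that the zero $\rho(X)$ of $f(X,\cdot)$ satisfies $\rho>0$ and $H\rho<0$. Almost everywhere on $\{u^*=0\}$ we have $f(m^*)\ge0$ and $f(m^*)m^*=0$, so $m^*=\rho$ there. In this case $U$ contains the whole interior of the exit region.

\subsection{Local Structure of Admissible Densities}

Let $D=d+2$, $B_R=\{|x|<R,\ |t|<R^2\}$ and $B_R(X)=X+B_R$. For a kernel $k$ and a measure or function $\mu$, set
\[
k_R(x,t)=R^{-D}k(x/R,t/R^2),\qquad[\mu]_R(X)=R^{-D}\mu(B_R(X)).
\]
The letters $K,K'$ denote compact subsets of $U$ with $K\subset\operatorname{int}K'$. A \emph{scale} is a number $2^{-j}\le R_0$, and sums over $R$, $r$ or $s$ run over scales. The top scale $R_0$ may be any sufficiently small power of two. In particular, every ball that occurs stays in a fixed compact subset of $U$, and those centered in $K$ stay in $K'$. Constants $c,C>0$ may depend on the data, $K$, $K'$, $R_0$ and the learning rate. They never depend on the other scales, on the iteration number or on the element of $\T$.

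Fix $\xi\in C_c^\infty(B_2)$ with $1_{B_1}\le\xi\le1$, and an even $\kappa\in C_c^\infty(B_9)$ with $1_{B_8}\le\kappa\le1$. Let $\Gamma$ be the heat kernel, extended by zero to $t\le0$, and define
\[
J^R(x,t)=\Gamma(x,t)\,\xi(2x/R,4t/R^2),\qquad\eta=J^1-J^{1/2}.
\]
Then $0\le\eta\in C_c^\infty(B_1)$, $\eta\not\equiv0$, and $J^R=\sum_{r\le R}r^2\eta_r$ has integral $CR^2$. Moreover, $HJ^1$ is the Dirac mass at the origin minus a function $\theta\in C_c^\infty(B_1)$ of integral one. Hence, if $g$ is bounded and $\nu=-Hg$ is a measure,
\begin{equation}\label{dec}
g=\theta_R*g-J^R*\nu=\theta_R*g-\sum_{r\le R}r^2\eta_r*\nu.
\end{equation}
The series and its spatial gradient converge absolutely in $L^1_{\rm loc}$.

For a function $V$ on $B_{9s}$ with $\|V\|_{C^1}\le1$, put
\[
D_s^Vg(X)=\int\kappa_s(Y)V(Y)\big(g(X-Y)-g(X)\big)\,dY.
\]
Since $\kappa$ is even, the first spatial moment of $\kappa_sV$ is $O(s^2)$. For smooth $g$, Taylor's formula therefore gives
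\begin{equation}\label{taylor}
|D_s^Vg(X)|\le Cs^2\sup_{B_{9s}(X)}\big(|\nabla g|+|\nabla^2g|+|\partial_tg|\big).
\end{equation}

\begin{lemma}\label{local}
Let $m\in\T$ have exit measure $\mu$. On any compact $K\subset U$ the following hold.
\begin{enumerate}[(a)]
\item $R^2[\mu]_R\le C[m]_{2R}\le C$ and $\int_K[\mu]_R\le C$.
\item $\|m(\cdot-Y)-m\|_{L^2(K)}\le Cs$ for $Y\in B_{9s}$.
\item For almost every $X$, every $V$ as above and $j=0,1$,
\[
|D_s^V\nabla^jm(X)|\le Cs^2+C\sum_RR^{-j}\min(R,s)^2[\mu]_R(X).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $[\mu]_R\le\xi_R*\mu=-R^{-2}(H\xi)_R*m$. This gives the first claim and bounds the mass of $\mu$ on compact sets. Fubini's theorem gives the second.

For (b) and (c), use \eqref{dec} to write $m=\theta_{R_0}*m-\sum_Rg^R$, where $g^R=R^2\eta_R*\mu$. The first term has bounded derivatives of every order.

(b) Spatial translations are controlled by Caccioppoli's inequality. By (a), $\|[\mu]_R\|_{L^2}\le C/R$ locally, so $\|g^R\|_{L^2}\le CR$ and $\|\partial_tg^R\|_{L^2}\le C/R$. A time translation of size at most $81s^2$ thus changes $m$ by at most $Cs^2+C\sum_R\min(R,s^2/R)\le Cs$.

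(c) The first term contributes $Cs^2$. For $R\ge s$, \eqref{taylor} gives
\[
|D_s^V\nabla^jg^R|\le Cs^2R^{-j}[\mu]_{16R}.
\]
For $R<s$, the bounds $|\nabla^jg^R|\le CR^{2-j}[\mu]_R$ and $\kappa_s*[\mu]_R\le C[\mu]_{16s}$ give
\[
|D_s^V\nabla^jg^R|\le CR^{2-j}\big([\mu]_R+[\mu]_{16s}\big).
\]
Sum over $R$ and relabel. By (a), the terms with radius larger than $R_0$ contribute at most $Cs^2$.
\end{proof}

\subsection{Perturbations of a Best Response}

Let $F\in L^\infty(Q)$, let $m$ minimize $\ip F\cdot$ over $\T$, and put $\sigma=\ip F{m^*-m}\ge0$. Suppose that $\phi$ is supported in $K'$ and $|\phi|+|H\phi|\le1$. Since $m^*$ and $\mu^*$ are bounded below on $K'$, (T2) gives $m^*\pm c\phi\in\T$. Comparing these densities with $m$, we obtain
\begin{equation}\label{weak}
|\ip F\phi|\le C\sigma\big(\|\phi\|_\infty+\|H\phi\|_\infty\big)\qquad\text{whenever }\operatorname{supp}\phi\subset K'.
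\end{equation}
At scale $r$ this estimate loses a factor $r^{-2}$. The next proposition is our tool for removing the loss. Define
\begin{align*}
\M_rg(X)&=\sup\big\{|\phi_r*g(X)|:\ \phi\in C_c^\infty(B_4),\ \|\phi\|_{C^2}\le1\big\},\\
O_r(g,K)&=r^{-D}\int_K\int_{B_{2r}}|g(X-Y)-g(X)|^2\,dYdX.
\end{align*}

\begin{proposition}\label{key}
For every scale $r$ there is a bounded symmetric operator $A_r$ on $L^2(Q)$, whose values are supported in $K'$, with the following properties.
\begin{enumerate}[(a)]
\item The form $\E_r(g)=-\ip g{A_rg}$ satisfies $\E_r(g)\ge c\,O_r(g,K)$.
\item If $m\in\T$ has exit measure $\mu$ and $v=m-m^*$, then
\[
\E_r(v)\le Cr^2,\qquad|A_rv|\le Cr^2+C\sum_R\min(R,r)^2[\mu]_R.
\]
\item If, in addition, $m$ minimizes $\ip F\cdot$ over $\T$ and $\sigma=\ip F{m^*-m}$, then
\[
\ip{F/q}{A_rv}\ge cr^2\int_K\M_r(F/q)\,d\mu-Cr^2\sigma.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
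We construct $A_r$, bound the exit measure of $A_rm/q$ from below, and then build a competitor for $m$.

\textbf{Step 1.} Choose $\chi\in C_c^\infty(\operatorname{int}K')$ with $0\le\chi\le1$ and $\chi=1$ near $K$. Fix $\ell$ such that $|\chi(X-Y/2)-\chi(X)|\le\ell s$ for $Y\in B_{9s}$ and $s\le1$. We take $R_0\le1/(4\ell)$, and so small that $\chi=1$ on $K+B_{4R_0}$. Put $w^s=(\chi-\ell s)_+^{21}$. For $Y\in B_{9s}$,
\begin{equation}\label{weight}
\begin{aligned}
&|\partial^\alpha w^s(X-Y/2)|\le C\chi(X)^{18}&&\text{if }|\alpha|\le3,\\
&w^s(X-Y/2)\ge2^{-21}\chi(X)^{21}&&\text{if }s\le\chi(X)/(4\ell).
\end{aligned}
\end{equation}
Set $\omega_s=\min(s^{1/2},r^2s^{-3/2})+1_{\{s=r\}}$ and
\[
A_rg(X)=\sum_s\omega_s\int\kappa_s(Y)\,w^s(X-Y/2)\big(g(X-Y)-g(X)\big)\,dY.
\]
The term $s=r$ is the one we need. The others will absorb the errors caused by the cutoff. Since $\sum_s\omega_s\le C$ and $\sum_s\omega_ss^2\le Cr^2$, we have
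\begin{equation}\label{omega}
\sum_s\omega_s\min(R,s)^2\le C\min(R,r)^2.
\end{equation}
The kernel $\kappa_s(X-X')w^s((X+X')/2)$ is symmetric. Hence $A_r$ is symmetric and
\[
\E_r(g)=\frac12\sum_s\omega_s\iint\kappa_s(Y)w^s(X-Y/2)|g(X-Y)-g(X)|^2\,dYdX.
\]
Keeping only $s=r$ gives (a). Part (b) follows from Lemma~\ref{local}(b), Lemma~\ref{local}(c) with $j=0$, \eqref{omega}, and \eqref{taylor} for $m^*$.

\textbf{Step 2.} We claim that
\begin{equation}\label{signs}
\begin{aligned}
A_rm/q&\ge-Cm+c\,[m]_{8r}1_{\{\chi=1\}},\\
-H(A_rm/q)&\ge-C\mu-Cr^21_{K'}+c\,[\mu]_{8r}1_{\{\chi=1\}}.
\end{aligned}
\end{equation}
The first line follows from $m\ge0$ and \eqref{weight}. For the second, put $W^s(X,Y)=w^s(X-Y/2)/q(X)$. The product rule gives
\begin{equation}\label{product}
-H(A_rm/q)=P-\Big(\sum_s\omega_s\int\kappa_sW^s\,dY\Big)\mu+Z,
\end{equation}
where, with the derivatives of $W^s$ taken in $X$,
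\begin{align*}
P(X)&=\sum_s\omega_s\int\kappa_s(X-X')W^s(X,X-X')\,d\mu(X'),\\
Z(X)&=\sum_s\omega_s\int\kappa_s(Y)\Big\{2\nabla W^s\cdot\big(\nabla m(X-Y)-\nabla m(X)\big)\\
&\hspace{11em}-HW^s\,\big(m(X-Y)-m(X)\big)\Big\}\,dY.
\end{align*}
The middle term in \eqref{product} is at least $-C\mu$. By \eqref{weight},
\[
P\ge c\chi^{21}\sum_{s\le\chi/(4\ell)}\omega_s[\mu]_{8s}.
\]
As functions of $Y$, both $\nabla W^s$ and $HW^s$ have $C^1$ norm at most $C\chi(X)^{18}$. Lemma~\ref{local}(c) and \eqref{omega} therefore give
\[
|Z|\le C\chi^{18}\Big(r^2+\sum_R\min(R,r^2/R)[\mu]_R\Big).
\]
Split this sum at $R=c_1\chi^6$. We have $\min(R,r^2/R)\le R^{1/2}\omega_R$. Hence, for small $c_1$, the terms with $R\le c_1\chi^6$ contribute at most $P/2$. By Lemma~\ref{local}(a), the other terms contribute at most
\[
C\chi^{18}r^2\sum_{R>c_1\chi^6}R^{-3}\le Cr^2.
\]
Thus $P+Z\ge P/2-Cr^21_{K'}$, which proves \eqref{signs}.

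\textbf{Step 3.} Let $X\mapsto\phi^X$ be a Borel map from $K$ to a finite set of the test functions that define $\M_r$. Put
\[
\zeta(X')=r^2\int_K(\phi^X)_r(X-X')\,d\mu(X).
\]
This function is supported in $\{\chi=1\}$. It satisfies
\[
|H(\zeta/q)|\le C[\mu]_{4r}\le C[\mu]_{8r},\qquad|\zeta/q|\le Cr^2[\mu]_{4r}\le C[m]_{8r}.
\]
Consider
\[
\tilde m=m+h\Big(\frac{A_rm-c_2\zeta}{q}+C_2r^2(m^*-m)\Big).
\]
Choose $c_2$ so small that the last terms in \eqref{signs} absorb the contributions of $\zeta$. Choose $C_2$ so large that $C_2r^2\mu^*$ absorbs $Cr^21_{K'}$. For small $h>0$ we then have
\[
\tilde m\ge(1-Ch)m\ge0,\qquad-H\tilde m\ge(1-Ch)\mu\ge0.
\]
The function $\tilde m$ is bounded, and outside $K'$ it is a convex combination of $m$ and $m^*$. So $\tilde m\in\T$ by (T2), and the minimality of $m$ gives
\[
\ip{F/q}{A_rm}\ge c_2r^2\int_K\big((\phi^X)_r*(F/q)\big)(X)\,d\mu(X)-C_2r^2\sigma.
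\]
Let $\phi^X$ be the best of the first $j$ members of a uniformly dense sequence of test functions, and let $j\to\infty$. The integral tends to $\int_K\M_r(F/q)\,d\mu$.

Finally, apply \eqref{product} to $m^*$, and \eqref{taylor} to $m^*$, $\nabla m^*$ and $\mu^*$. This gives $|A_rm^*/q|+|H(A_rm^*/q)|\le Cr^2$. By \eqref{weak}, $|\ip{F/q}{A_rm^*}|\le Cr^2\sigma$, and (c) follows.
\end{proof}

\section{Convergence Rate of Fictitious Play}

We state the main theorem, prove three lemmas, and then combine them.

\subsection{Fictitious Play}

\begin{definition}[generalized fictitious play]\label{FP}
Let the learning rate satisfy
\begin{equation}\label{rate}
\delta_1=1>\delta_2,\qquad0\le\delta_{n+1}^{-1}-\delta_n^{-1}\le1,\qquad\textstyle\sum_n\delta_n^2<\infty.
\end{equation}
A generalized fictitious play is any sequence with $\bar m_1=m_1\in\T$ and
\begin{equation}\label{BR}
m_{n+1}\in\operatorname*{argmin}_{m\in\T}\ip{f(\bar m_n)}m,\qquad\bar m_{n+1}=(1-\delta_{n+1})\bar m_n+\delta_{n+1}m_{n+1}.
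\end{equation}
\end{definition}

The pure strategy iteration of \cite{LSTZ} is well defined and satisfies \eqref{BR}; see Theorem 3.1 and the first step of the proof of Theorem 3.2 there. Condition \eqref{rate} holds for $2/(n+1)$ and for $n^{-a}$ with $1/2<a\le1$. It implies $1/n\le\delta_n\le Cn^{-1/2}$.

\begin{theorem}\label{main}
Let Assumption~\ref{data} hold and fix a learning rate satisfying \eqref{rate}. For every compact $K\subset U$ there is a constant $C$ such that every generalized fictitious play satisfies, for all $N\ge2$,
\begin{equation}\label{mean}
\frac1N\sum_{n=1}^N\frac{\|\bar m_n-m^*\|_{L^1(K)}}{\delta_n}\le C\log N.
\end{equation}
If $\delta_n=1/n$ and $\hat m_N=\frac2{N(N+1)}\sum_{n=1}^Nn\bar m_n\in\T$, then
\begin{equation}\label{last}
\|\hat m_N-m^*\|_{L^1(K)}\le C\,\frac{\log N}N,\qquad\|\bar m_N-m^*\|_{L^1(K)}\le C\,\frac{(\log N)^{1/3}}{N^{2/3}}.
\end{equation}
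\end{theorem}

\begin{remark}
The proof uses only (T1), (T2), \eqref{VI} and \eqref{BR}, so $Q$ may be any bounded open subset of space-time. This covers the drift $-x$ of the second experiment in \cite{LSTZ}. Indeed, the substitution $y=e^tx$, $s=(e^{2t}-1)/2$, $m=e^{dt}\tilde m$ turns its Fokker--Planck operator into a positive multiple of $H$. The cost becomes $e^{-2t}f(x,t,e^{dt}\tilde m)$, which is again smooth and strongly increasing.
\end{remark}

Let $\mu_n$ and $\bar\mu_n$ be the exit measures of $m_n$ and $\bar m_n$. We work with the rescaled quantities
\[
z_n=\frac{\bar m_n-m^*}{\delta_n},\qquad\nu_n=-Hz_n=\frac{\bar\mu_n-\mu^*}{\delta_n},\qquad F_n=\frac{f(\bar m_n)}{\delta_n},
\]
and we put $v_n=m_{n+1}-m^*$ and $\sigma_n=-\ip{F_n}{v_n}\ge0$. Define $\varepsilon_n$ by $1-\varepsilon_n=(1-\delta_{n+1})\delta_n/\delta_{n+1}$. By \eqref{rate}, $0\le\varepsilon_n\le\delta_2<1$, and
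\begin{equation}\label{rec}
z_{n+1}=(1-\varepsilon_n)z_n+v_n,\qquad\nu_{n+1}=(1-\varepsilon_n)\nu_n+\mu_{n+1}-\mu^*.
\end{equation}
Since $f(m^*)=0$ on $U$, we have there
\begin{equation}\label{lin}
F_n/q=z_n+e_n,\qquad|e_n|\le C\delta_nz_n^2.
\end{equation}
We will also use the trivial bounds
\begin{equation}\label{triv}
|z_n|\le C\delta_n^{-1}\le Cn,\qquad\|J^R*\nu_n\|_{L^1(K)}\le CR^2n.
\end{equation}

\subsection{Estimates from the Potential}

The first lemma contains all that we take from convex optimization. Its last assertion is proved by the suffix averaging argument of Shamir and Zhang \cite{SZ}.

\begin{lemma}\label{pot}
We have $\delta_n\|z_n\|_{L^2(Q)}^2\le C$ and $\sum_{n=1}^N\sigma_n\le CN$. If $\delta_n=1/n$, then $\sigma_N\le C\log N$ for $N\ge2$.
\end{lemma}

\begin{proof}
Let $\Psi$ be the potential of $f$ on $L^2(Q)$, normalized by $\Psi(m^*)=0$. The quantity $\mathcal D(a,b)=\Psi(a)-\Psi(b)-\ip{f(b)}{a-b}$ lies between $\frac\lambda2\|a-b\|^2$ and $\frac\Lambda2\|a-b\|^2$. Put
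\[
g_n=-\min_{m\in\T}\big\{\Psi(\bar m_n)+\ip{f(\bar m_n)}{m-\bar m_n}\big\}=\mathcal D(m^*,\bar m_n)+\delta_n\sigma_n.
\]
By \eqref{BR} and the upper bound on $\mathcal D$,
\begin{equation}\label{descent}
\Psi(\bar m_{n+1})\le(1-\delta_{n+1})\Psi(\bar m_n)-\delta_{n+1}g_n+C\delta_{n+1}^2.
\end{equation}
By \eqref{VI}, $\ip{f(m^*)}{\bar m_{n+1}-m^*}\ge(1-\delta_{n+1})\ip{f(m^*)}{\bar m_n-m^*}$. Subtract this from \eqref{descent} and divide by $\delta_{n+1}$. For $b_n=\mathcal D(\bar m_n,m^*)/\delta_n$ we obtain
\begin{equation}\label{b}
b_{n+1}\le b_n-g_n+C\delta_n.
\end{equation}
Since $g_n\ge(\lambda/\Lambda)\delta_nb_n$, induction shows that $b_n$ is bounded. This is the first claim. Also $\sigma_n\le(b_n-b_{n+1})/\delta_n+C$, and summation by parts with \eqref{rate} gives the second.

Now let $\delta_n=1/n$, and let $\bar g_k$ be the mean of $g_k,\dots,g_N$. Convexity of $\Psi$ at $\bar m_k$ gives the first inequality below, and \eqref{descent} gives the second:
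\[
-g_k\le\frac{(N+1)\Psi(\bar m_{N+1})-k\Psi(\bar m_k)}{N+1-k}\le-\bar g_k+\frac Ck.
\]
Hence $(N-k)(\bar g_{k+1}-\bar g_k)=\bar g_k-g_k\le C/k$ for $k<N$. By \eqref{b}, $\bar g_{\lceil N/2\rceil}\le C/N$. Summing over $N/2\le k<N$ gives $\sigma_N/N\le g_N=\bar g_N\le C(\log N)/N$.
\end{proof}

In particular, $\|e_n\|_{L^1(U)}\le C$. We can write $\|\theta_r*z_n\|_{L^1(K)}=\ip{z_n}\phi$, where $\phi$ is the convolution of $\theta_r(-\,\cdot)$ with $1_K\operatorname{sign}(\theta_r*z_n)$. Then $|\phi|\le C$ and $|H(\phi/q)|\le Cr^{-2}$. So \eqref{weak} and \eqref{lin} give
\begin{equation}\label{low}
\|\theta_r*z_n\|_{L^1(K)}\le Cr^{-2}\sigma_n+C.
\end{equation}

\subsection{A Pointwise Bound}

The next lemma gains a small power over \eqref{triv}. It serves only to control the remainder $e_n$, and is not needed when $f$ is affine in $m$. Set $\gamma=2/(D+4)$.

\begin{lemma}\label{point}
For all $n$ and all scales $R$, we have $|\theta_R*z_n|\le C\delta_n^{\gamma-1}\log(2/R)$ on $K$.
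\end{lemma}

\begin{proof}
Put $M_n=\delta_n^{\gamma-1}$, $R_n=\delta_n^{\gamma/2}$ and $a_{R,n}=R^2\eta_R*\nu_n=-(H\eta)_R*z_n$. By Lemma~\ref{pot} and the Cauchy--Schwarz inequality, and because $\bar\mu_n\ge0$, we have on $K'$
\begin{equation}\label{crude}
|\theta_R*z_n|+|a_{R,n}|\le CM_n(R_n/R)^{D/2},\qquad a_{R,n}\ge-CM_n(R/R_n)^2.
\end{equation}
Using \eqref{dec} at a scale comparable to $R_n$, we deduce that $z_n\le CM_n$ on $K'$. We also have $a_{R,n}\ge-CM_n$ for every $R$, and
\[
\theta_R*z_n=\theta_{R_0}*z_n-\sum_{r>R}a_{r,n}.
\]
It therefore suffices to show that $a_{R,n}(X)\le CM_n$ for $X\in K$.

\textbf{Step 1.} We first prove this when $\mu_{n+1}(B_R(X))>0$. By \eqref{crude} we may assume $R<R_n$. Let $G=(\Gamma-c_0R^{-d})_+$, with $c_0$ so small that $G\ge cR^{-d}$ on $\{|x|\le2R,\ R^2\le t\le4R^2\}$. Then $G$ is supported in $B_{CR}$ and $\int G\le CR^2$. Since $\min(\Gamma,c_0R^{-d})$ is a supersolution, $HG$ is the Dirac mass minus a probability measure $\Theta$.

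Let $\pi$ be the restriction of $\mu_{n+1}$ to $B_R(X)$, with mass $|\pi|>0$, and put $\zeta=G*\pi\ge0$. Then $H\zeta\le\mu_{n+1}$. Also $\zeta\le J^{CR}*\mu_{n+1}=\theta_{CR}*m_{n+1}-m_{n+1}$ on its support, so $\zeta$ is bounded. By (T2), $m_{n+1}+\zeta\in\T$, and therefore $\ip{F_n}\zeta\ge0$.

On $U$ we have $F_n\le\Lambda z_n^+-\lambda z_n^-$. It follows that $\ip{z_n^-}\zeta\le CM_n\int\zeta$, and hence
\[
\ip{G*\nu_n}\zeta=\ip{\Theta*z_n-z_n}\zeta\le CM_nR^2|\pi|.
\]
Since $G*\mu^*\le CR^2\le C\delta_nM_n$, the same bound holds for $\delta_n^{-1}\ip{G*\bar\mu_n}\zeta$. Restricting this last integral to $X+\{|x|<R,\ 2R^2<t<3R^2\}$ gives
\[
\delta_n^{-1}R^{D-2d}\,\bar\mu_n(B_R(X))\,|\pi|\le CM_nR^2|\pi|.
\]
Thus $a_{R,n}(X)\le C\delta_n^{-1}R^{-d}\bar\mu_n(B_R(X))\le CM_n$.

\textbf{Step 2.} If $\mu_{n+1}(B_R(X))>0$, then Step 1, \eqref{rec} and Lemma~\ref{local}(a) give $a_{R,n+1}(X)\le CM_n+C$. Otherwise \eqref{rec} gives $a_{R,n+1}(X)\le a_{R,n}(X)^+$. Since $a_{R,1}\le C$ and $M_n\ge1$ is nondecreasing, induction on $n$ completes the proof.
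\end{proof}

\subsection{Estimates at a Fixed Scale}

Define
\begin{align*}
E_N(r,K)&=\sum_{n=1}^N\int_K\M_rz_n\,d\mu_{n+1}+\frac1{r^2}\Big(O_r(z_{N+1},K)+\sum_{n=1}^N\varepsilon_nO_r(z_n,K)\Big),\\
I_N(R,K)&=\sum_{n=1}^N\delta_n\int_Kz_n^2\,[\mu_{n+1}]_R.
\end{align*}
The first quantity measures the error near the points where agents leave, together with its energy. The second measures the effect of the nonlinearity.

\begin{lemma}\label{scale}
The following hold for all $N\ge1$ and all scales.
\begin{enumerate}[(a)]
\item $E_N(r,K)\le CN+C\sum_R\min(1,R/r)^2I_N(R,K')$.
\item For $k=\eta$ and $k=\xi$,
\[
\sum_{n=1}^N\|r^2k_r*\nu_n\|_{L^1(K)}\le CN+CE_N(r,K').
\]
\item With $L=\log(2N/R)$ and $E^*=\max_{R/N\le r\le R}E_N(r,K')$,
\[
I_N(R,K)\le CL^2N^{-\gamma/6}(N+E^*).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply Proposition~\ref{key}(c) to $F_n$ and $m_{n+1}$, and insert \eqref{lin}. We bound $\ip{e_n}{A_rv_n}$ by Proposition~\ref{key}(b), and use
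\[
\int_K\M_re_n\,d\mu_{n+1}\le C\int_{K'}|e_n|\,[\mu_{n+1}]_{4r},\qquad\|e_n\|_{L^1(U)}\le C.
\]
The result is
\[
\ip{z_n}{A_rv_n}\ge cr^2\int_K\M_rz_n\,d\mu_{n+1}-Cr^2(\sigma_n+1)-C\sum_R\min(R,r)^2\,\delta_n\int_{K'}z_n^2[\mu_{n+1}]_R.
\]
By \eqref{rec} and Proposition~\ref{key}(b),
\[
\E_r(z_{n+1})\le(1-\varepsilon_n)\E_r(z_n)-2(1-\varepsilon_n)\ip{z_n}{A_rv_n}+Cr^2,\qquad\E_r(z_1)\le Cr^2.
\]
Sum over $n\le N$. The claim follows from $1-\varepsilon_n\ge c$, $\sum_{n\le N}\sigma_n\le CN$ and Proposition~\ref{key}(a).

(b) Put $\alpha_n=r^2k_r*\nu_n=-(Hk)_r*z_n$. The kernel $Hk$ has integral zero and is supported in $B_2$. Hence
\begin{equation}\label{alpha}
\int_K\alpha_n^2\le CO_r(z_n,K),\qquad|\alpha_n|\le C\M_rz_n(X)\quad\text{on }B_{2r}(X).
\end{equation}
By Fubini's theorem, for any kernel $J\ge0$ supported in $B_{2r}$,
\begin{equation}\label{visit}
\int_K|\alpha_n|\,(J*\mu_{n+1})\le C\|J\|_{L^1}\int_{K'}\M_rz_n\,d\mu_{n+1}.
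\end{equation}
The same inequality holds with $\theta_r*z_n$ in place of $\alpha_n$.

By \eqref{rec}, $\alpha_{n+1}=(1-\varepsilon_n)\alpha_n+p_n$, where $p_n=r^2k_r*(\mu_{n+1}-\mu^*)$. Lemma~\ref{local}(a) gives $|p_n|\le C$ and $\int_Kp_n^2\le Cr^2$, and likewise $\int_K\alpha_1^2\le Cr^2$. Taylor's inequality for $a\mapsto a|a|$ yields
\[
-2(1-\varepsilon_n)|\alpha_n|p_n\le\alpha_n|\alpha_n|-\alpha_{n+1}|\alpha_{n+1}|+2\varepsilon_n\alpha_n^2+p_n^2.
\]
Integrate over $K$, sum over $n\le N$ and divide by $r^2$. By \eqref{alpha},
\[
\sum_{n=1}^N\int_K|\alpha_n|\,(k_r*\mu^*)\le C\sum_{n=1}^N\int_K|\alpha_n|\,(k_r*\mu_{n+1})+CN+CE_N(r,K).
\]
Since $k_r*\mu^*\ge c$ on $K$, the claim follows from \eqref{visit}.

(c) We first show that
\begin{equation}\label{Y}
\sum_{n=1}^N\int_K|z_n|\,(\xi_R*\mu_{n+1})\le CL(N+E^*).
\end{equation}
Write $z_n=\theta_R*z_n-y_n$, where $y_n=J^R*\nu_n$. By \eqref{visit}, the part $\theta_R*z_n$ contributes at most $CE^*$. Since $\int\theta=1$, we have $\int_Ky_n^2\le CO_R(z_n,K)$, which is at most $CR^2$ for $n=1$. Expand $y_n$ as in \eqref{dec}, using (b) for the scales $r\ge R/N$ and \eqref{triv} for the rest. This gives
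\begin{equation}\label{y}
\sum_{n=1}^N\|y_n\|_{L^1(K)}\le CL(N+E^*).
\end{equation}

Take $\alpha_n$ and $p_n$ as in (b), with $k=\xi$ and $r=R$. By \eqref{rec},
\[
\big||y_{n+1}|-(1-\varepsilon_n)|y_n|\big|\le J^R*(\mu_{n+1}+\mu^*),\qquad|\alpha_{n+1}|\le|\alpha_n|+C.
\]
Expanding $|y_{n+1}|\alpha_{n+1}-(1-\varepsilon_n)^2|y_n|\alpha_n$, we find
\[
(1-\varepsilon_n)|y_n|p_n\le|y_{n+1}|\alpha_{n+1}-|y_n|\alpha_n+2\varepsilon_n|y_n\alpha_n|+(|\alpha_n|+C)\,J^R*(\mu_{n+1}+\mu^*).
\]
Integrate over $K$, sum over $n\le N$ and divide by $R^2$. The first three terms on the right contribute at most $C(1+E^*)$, by the Cauchy--Schwarz inequality and \eqref{alpha}. The last contributes at most $C(N+E^*)$, by \eqref{visit} and (b). On the left, $p_n/R^2=\xi_R*\mu_{n+1}-\xi_R*\mu^*$, and the part involving $\mu^*$ is controlled by \eqref{y}. This proves \eqref{Y}.

Now let $\varrho$ be the largest scale with $\varrho\le R/N$. By \eqref{dec}, Lemma~\ref{point} and $\delta_n|z_n|\le C$,
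\[
\delta_nz_n^2\le CL\delta_n^\gamma|z_n|+C|J^\varrho*\nu_n|\qquad\text{on }K.
\]
By \eqref{triv} and $[\mu_{n+1}]_R\le CR^{-2}$, the second term contributes at most $C$ to $I_N(R,K)$. In the first term, the indices $n\le N^{1/3}$ contribute at most $CLN^{2/3}$, by \eqref{triv} and Lemma~\ref{local}(a). For the other indices $\delta_n^\gamma\le CN^{-\gamma/6}$, and \eqref{Y} applies because $[\mu_{n+1}]_R\le\xi_R*\mu_{n+1}$. Since $2/3\le1-\gamma/6$, we obtain (c).
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
We first remove the nonlinear term by a finite iteration. We then sum over the scales, and finally treat single iterates.

\textbf{Step 1.} Call $\beta$ admissible if, for every compact $K\subset U$, there is $C$ such that
\[
I_N(R,K)\le CN^\beta\log^C(2N/R)
\]
for all $N$ and all sufficiently small scales $R$. By \eqref{triv} and Lemma~\ref{local}(a), $\beta=2$ is admissible. If $\beta$ is admissible, Lemma~\ref{scale}(a) gives, for every compact $K\subset U$ and all small $r$,
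\begin{equation}\label{boot}
E_N(r,K)\le CN+CN^\beta\log^C(2N/r).
\end{equation}
Lemma~\ref{scale}(c) then shows that $\max(\beta,1)-\gamma/6$ is admissible. After finitely many repetitions, $1-\gamma/6$ is admissible. With this exponent, \eqref{boot} becomes
\begin{equation}\label{E}
E_N(r,K)\le CN\qquad\text{for }1/N\le r\le R_0,
\end{equation}
again for every compact $K\subset U$.

\textbf{Step 2.} By \eqref{dec}, \eqref{low} and \eqref{triv}, for $n\le N$,
\[
\|z_n\|_{L^1(K)}\le C(\sigma_n+1)+\sum_{1/N\le r\le R_0}\|r^2\eta_r*\nu_n\|_{L^1(K)}.
\]
Sum over $n$. The first term contributes $CN$ by Lemma~\ref{pot}. Each of the $O(\log N)$ scales contributes $CN$, by Lemma~\ref{scale}(b) and \eqref{E} on $K'$. This proves \eqref{mean}. The first bound in \eqref{last} follows by the triangle inequality.

\textbf{Step 3.} Let $\delta_n=1/n$ and $1/N\le r\le R_0$. By \eqref{E},
\[
\|z_{N+1}-\theta_r*z_{N+1}\|_{L^2(K)}^2\le CO_r(z_{N+1},K)\le CNr^2.
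\]
Together with \eqref{low} and the last assertion of Lemma~\ref{pot}, this gives
\[
\|z_{N+1}\|_{L^1(K)}\le Cr\sqrt N+Cr^{-2}\log(N+1).
\]
For large $N$, choose $r$ comparable to $(N^{-1/2}\log N)^{1/3}$. Then $\|z_{N+1}\|_{L^1(K)}\le C(N\log N)^{1/3}$. For bounded $N$, use \eqref{triv}. This proves the second bound in \eqref{last}.
\end{proof}

\section{A Local OSMFG Example}

In this section we show that the right side of \eqref{mean} cannot be replaced by $o(\sqrt{\log N})$.

\paragraph{Setup.}
Let $\varphi_1>0$ be the first Dirichlet eigenfunction of $-\Delta$ in $\Omega$, with eigenvalue $\lambda_1$. Put $\Phi(x,t)=e^{-\lambda_1t}\varphi_1(x)$, and take
\[
m^0=\varphi_1,\qquad f(x,t,m)=m-(1-t/T)\Phi(x,t).
\]
Then $m^*=(1-t/T)\Phi$ and $\mu^*=\Phi/T$, so $U=Q$. We run the pure strategy iteration of \cite{LSTZ} with $\bar m_0=0$ and $\delta_n=1/n$.

We use the following theorem of Hal\'asz \cite{Hal}. For any $P\ge2$ points in $[0,1]^2$, let $\mathcal N(a,b)$ be the number of them in $[0,a]\times[0,b]$. Then, with an absolute constant $c>0$,
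\begin{equation}\label{halasz}
\int_0^1\!\!\int_0^1|\mathcal N(a,b)-Pab|\,dadb\ge c\sqrt{\log P}.
\end{equation}

\begin{theorem}\label{lower}
In this example, for every compact $K\subset Q$ with nonempty interior there is $c>0$ such that, for all large $N$,
\[
\frac1N\sum_{n=1}^Nn\,\|\bar m_n-m^*\|_{L^1(K)}\ge c\sqrt{\log N}.
\]
\end{theorem}

\begin{proof}
\textbf{Step 1.} Suppose that $f(\bar m_n)=\Phi(x,t)g(t)$, as is the case for $n=0$. The obstacle problem then has the solution
\[
u_{n+1}(x,t)=e^{\lambda_1t}\varphi_1(x)\min_{t\le\tau\le T}\int_t^\tau e^{-2\lambda_1s}g(s)\,ds.
\]
Its contact set depends only on $t$. Hence $m_{n+1}=\Phi1_{\{t<\tau_{n+1}\}}$ for some $\tau_{n+1}\in[0,T]$, and $f(\bar m_{n+1})$ again has the product form. By induction,
\[
n(\bar m_n-m^*)=-\Phi\,Z_n(t),\qquad Z_n(t)=\#\{j\le n:\tau_j\le t\}-nt/T.
\]
The set $K$ contains a cylinder over some time interval $I$ on which $\Phi\ge c$. It therefore suffices to bound $S=N^{-1}\sum_{n\le N}\int_I|Z_n|\,dt$ from below.

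\textbf{Step 2.} Choose $t_0$ in the first third of $I$ and $t_1$ in the last third such that $N^{-1}\sum_{n\le N}|Z_n(t_i)|\le CS$ for $i=0,1$. Then choose an integer $n_1\in[N/2,N]$ with $|Z_{n_1}(t_0)|+|Z_{n_1}(t_1)|\le CS$. Consider the points
\[
\Big(\frac{\tau_j-t_0}{t_1-t_0},\ \frac j{n_1}\Big),\qquad j\le n_1,\quad t_0<\tau_j\le t_1.
\]
Their number is $P=n_1(t_1-t_0)/T+O(S)$. Either $S\ge cN$, and we are done, or $P\ge cN$. With $n=\lfloor n_1b\rfloor$ and $t=t_0+a(t_1-t_0)$,
\[
\mathcal N(a,b)-Pab=Z_n(t)-Z_n(t_0)+O(S+1).
\]
So the left side of \eqref{halasz} is at most $C(S+1)$, and the theorem follows.
\end{proof}

\section{Conclusion}

For OSMFGs with a smooth, strongly increasing local coupling, fictitious play builds the mixed equilibrium much faster than independent sampling of pure strategies would. Inside the mixed region, its mean $L^1$ error is at most of the order of the learning rate times $\log N$, in every dimension. For the classical learning rate, the worst-case factor lies between $\sqrt{\log N}$ and $\log N$.

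Three questions remain open. The first is the exact power of the logarithm. The second is whether every single iterate attains the rate $N^{-1+o(1)}$; we prove only the exponent $2/3$. The third is the rate up to the free boundary and in the continuation region. Our constants deteriorate as $K$ approaches $\partial U$, because the competitor of Proposition~\ref{key} relies on a positive equilibrium exit rate.

\end{document}
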